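\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Depth, Coefficient Rings and a Realization Theorem]{Depth, Coefficient Rings and a Realization Theorem for Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subgroup of a finite group has an ordinary depth, a modular depth at each prime, and a combinatorial depth. Its depth over any commutative ring can be read off from these numbers. We determine all the relations among them. Each modular depth lies between the ordinary and the combinatorial depth, almost all modular depths equal the ordinary one, and ordinary depth at most two forces combinatorial depth at most two. We prove that every family of positive integers satisfying these three conditions occurs. If the ordinary depth is at least three, it occurs for an abelian subgroup of a metabelian group. In particular, there are subgroups of depth three over every commutative ring whose combinatorial depth is arbitrarily large.
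\end{abstract}
\maketitle

\section{Introduction and Preliminaries}

Depth two plays the part of normality in noncommutative Galois theory \cite{KS}. For group algebras this is literally true. Kadison and K\"ulshammer proved that a subgroup $H$ of a finite group $G$ is normal precisely when the extension $\C G\,|\,\C H$ has depth two \cite{KK}. Boltje and K\"ulshammer showed that $\C$ may be replaced by any nonzero commutative ring \cite{BK1}. Thus depth two does not depend on the coefficients.

Higher depth was studied through character tables in \cite{BKK}, and over a commutative ring $R$ by Boltje, Danz and K\"ulshammer \cite{BDK}. The latter paper attaches to $H\le G$ a minimum depth $d_R$ and a combinatorial depth $d_c$, defined by means of bisets. It proves that
$$
d_0\le d_p\le d_{\Z}\le d_c<\infty ,
$$
where $d_0$ and $d_p$ refer to fields of characteristic $0$ and $p$. For $S_n\le S_{n+1}$ all these numbers are $2n-1$. Ordinary and combinatorial depths have since been computed in Suzuki and Ree groups \cite{HHP1,HHP2}, and ordinary depths in many other almost simple groups \cite{Bu}. The inverse problem has been solved for $d_0$ taken alone. The odd values come from symmetric groups, and the even values were obtained by Janabi, Breuer and Horv\'ath \cite{JBH} in answer to a question of Kadison.

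It is natural to ask how much of the rigidity of depth two survives in higher depth. For example, does depth three over $\C$ bound the modular depths? Are the depths at different primes related? Do all coefficient rings together determine, or at least bound, the combinatorial depth? We answer these questions in the negative by solving the inverse problem for all the depths at once.

In Section~2 we express $d_R$ through $d_0$ and the $d_p$, and list three conditions that these numbers and $d_c$ must satisfy. In Section~3 we construct subgroups all of whose depths equal a given number. In Section~4 we enlarge the ambient group so as to lower the depth to three, either in all characteristics but one or over all rings, without changing the combinatorial depth. In Section~5 we treat normal subgroups and prove the main result, Theorem~\ref{th-main}: the three conditions are also sufficient. The proofs are elementary, apart from one example due to Hertweck which is used only for ordinary depth one. The result is confined to group algebras. It falls short of the larger problems on the Hopf algebra side of the theory, such as Kaplansky's fifth conjecture in positive characteristic, about which nothing is proved here.

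Throughout, groups are finite and $R$ is a nonzero commutative ring. We write $M\in\add N$ if the module $M$ is isomorphic to a direct summand of a finite direct sum of copies of $N$. For $H\le G$ put
$$
\Theta_0=H,\qquad \Theta_n=G\times_H\cdots\times_H G\quad(n\ge 1\mbox{ factors}),
$$
so that $R\Theta_n$ is the $n$-th tensor power of $RG$ over $RH$. The rule $(h,g)\theta=h\theta g^{-1}$ makes $\Theta_n$ an $(H\times H)$-set, and an $(H\times G)$-set if $n\ge1$.

We recall the definitions from \cite{BDK}. Given $d\ge1$, let $n=\lfloor d/2\rfloor$. Let $\Gamma=H\times H$ if $d$ is odd and $\Gamma=H\times G$ if $d$ is even. Then $H$ has \textit{depth $d$ over $R$} if
\begin{equation}\label{eq: depth}
R\Theta_{n+1}\in\add R\Theta_n\quad\mbox{as $R\Gamma$-modules.}
\end{equation}
It has \textit{combinatorial depth $d$} if every point stabilizer of $\Gamma$ on $\Theta_{n+1}$ is a point stabilizer on $\Theta_n$, that is, if $\Theta_{n+1}$ embeds in a disjoint union of copies of $\Theta_n$. Inversion in $G$ shows that $G\times H$ in place of $H\times G$ gives the same notions. In particular, (\ref{eq: depth}) for $d=2$ is the depth two condition of \cite{KK}.

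In either sense depth $d$ implies depth $d+1$: restrict if $d$ is even, and apply $-\times_HG$ if $d$ is odd. Moreover combinatorial depth $d$ implies depth $d$ over $R$. The least values of $d$ are denoted by $d_R$ and $d_c$, and we put $d_0=d_{\Q}$ and $d_p=d_{\F_p}$. The family
$$
\bigl(d_0,\ (d_p)_{p\ \mathrm{prime}},\ d_c\bigr)
$$
will be called the \textit{depth profile} of $H\le G$.

We also need the description of the stabilizers given in \cite{BDK}. For $n\ge1$ and $x_i=g_1\cdots g_i$, the map
$$
[g_1,\ldots,g_n]\longmapsto(x_1H,\ldots,x_{n-1}H,x_n)
$$
is a bijection from $\Theta_n$ onto $(G/H)^{n-1}\times G$. Hence the stabilizer of this point in $H\times G$ is
\begin{equation}\label{eq: stab}
\bigl\{(h,x_n^{-1}hx_n)\ \big|\ h\in H\cap x_1Hx_1^{-1}\cap\cdots\cap x_{n-1}Hx_{n-1}^{-1}\bigr\}.
\end{equation}
Its stabilizer in $H\times H$ is obtained by requiring also $h\in x_nHx_n^{-1}$. The set of groups (\ref{eq: stab}) increases with $n$, so $d_c$ is finite. If $H$ is normal this set is independent of $n$, so $d_c\le2$.

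\section{Depth over a commutative ring}

We first show that the depth profile contains all the information about coefficient rings. The following is a slight sharpening of the change-of-ring results in \cite{BDK}.

\begin{theorem}\label{th-ring}
For every pair $H\le G$ and every $R$,
$$
d_R=\max\bigl(\{d_0\}\cup\{d_p\mid p\mbox{ is not a unit in }R\}\bigr).
$$
Moreover $d_p=d_0$ for all but finitely many primes $p$.
\end{theorem}

\begin{proof}
Fix $d$, with $n$ and $\Gamma$ as in (\ref{eq: depth}). Let $E_R=\End_{R\Gamma}(R\Theta_{n+1})$, and let $J_R$ be the ideal spanned by the endomorphisms that factor through $R\Theta_n$. Condition (\ref{eq: depth}) says that $\id\in J_R$, in other words that $E_R/J_R=0$.

For finite $\Gamma$-sets $X$ and $X'$, the module $\Hom_{R\Gamma}(RX,RX')$ has a basis indexed by the orbits of $\Gamma$ on $X\times X'$. It is therefore obtained from the case $R=\Z$ by extension of scalars, compatibly with composition. It follows that
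$$
E_R/J_R\cong R\otimes_{\Z}A,\qquad\mbox{where } A=E_{\Z}/J_{\Z}.
$$
The abelian group $A$ is finitely generated. So $R\otimes_{\Z}A=0$ if and only if $A$ is finite and every prime dividing $|A|$ is a unit in $R$.

Consequently $H$ has depth $d$ over $R$ if and only if it has depth $d$ over $\Q$ and over $\F_p$ for each $p$ that is not a unit in $R$. This is the formula. For $d=d_0$ the group $A$ is finite, and $d_p=d_0$ whenever $p$ does not divide $|A|$.
\end{proof}

In particular the depth over a field depends only on its characteristic, and $d_{\Z}$ is the largest of the $d_p$.

\begin{cor}\label{cor-necessary}
Every depth profile satisfies the following conditions:
\begin{enumerate}
\item[(A1)] $d_0\le d_p\le d_c$ for all primes $p$;
\item[(A2)] $d_p=d_0$ for all but finitely many primes $p$;
\item[(A3)] if $d_0\le2$, then $d_c\le2$.
\end{enumerate}
\end{cor}

\begin{proof}
Only (A3) remains to be shown. If $d_0\le2$, then $\C G\,|\,\C H$ has depth two. Hence $H$ is normal by \cite[Theorem 3.1]{KK}, and $d_c\le2$ by (\ref{eq: stab}).
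\end{proof}

The next lemma lets us assemble a profile one entry at a time.

\begin{lemma}\label{lem-product}
The depth profile of $H'\times H''\le G'\times G''$ is the entrywise maximum of the profiles of $H'\le G'$ and $H''\le G''$.
\end{lemma}

\begin{proof}
In the evident notation, $\Theta_n=\Theta'_n\times\Theta''_n$ and $\Gamma=\Gamma'\times\Gamma''$. If both factors have depth $d$, then so does the product, by taking outer tensor products of modules or products of sets. Conversely, as a $\Gamma'$-set $\Theta_n$ is a nonempty disjoint union of copies of $\Theta'_n$. So depth $d$ passes by restriction to the first factor, and likewise to the second.
\end{proof}

We shall use three standard facts on permutation modules of a group $\Gamma$ over a field $k$; see \cite{Alp}.
\begin{enumerate}
\item[(P1)] If $D'\le D\le\Gamma$ and the index $|D:D'|$ is nonzero in $k$, then $k[\Gamma/D]$ is a direct summand of $k[\Gamma/D']$.
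\item[(P2)] If $\Gamma$ is a $p$-group and $k$ has characteristic $p$, then $k[\Gamma/D]$ is indecomposable with vertex $D$. By the Krull--Schmidt theorem, $kX\in\add kX'$ then holds for finite $\Gamma$-sets if and only if every point stabilizer on $X$ is a point stabilizer on $X'$.
\item[(P3)] If $\Gamma$ is abelian, then $\C[\Gamma/D]$ is the sum of the linear characters of $\Gamma$ that are trivial on $D$.
\end{enumerate}

\section{Subgroups of constant depth}

Our groups are obtained by permuting the factors of a direct product. Wreath products were used for a similar purpose in \cite{JBH}. Here the factors are cyclic, so that the depth can be computed in every characteristic.

A \textit{pattern} $(T,X,Y,\ell)$ consists of an elementary abelian $2$-group $T$, written additively, a finite $T$-set $X$, a subset $Y\subseteq X$, and a function $\ell$ from $X$ to the primes which is constant on orbits. Let $V$ be the direct product of cyclic groups $\langle v_x\rangle$ of order $\ell(x)$, for $x\in X$. Let $t\in T$ act on $V$ by $v_x\mapsto v_{tx}$. For $U\subseteq X$ put $V_U=\langle v_x\mid x\in U\rangle$. The pair belonging to the pattern is
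$$
H=V_Y\ \le\ G=V\rtimes T .
$$

We record the intersections of translates of $Y$, with and without the action of the last translating element:
\begin{align*}
\cU_n&=\{\,Y\cap t_1Y\cap\cdots\cap t_nY\mid t_1,\ldots,t_n\in T\,\}&&(n\ge0),\\
\cP_n&=\{\,t_n|_{Y\cap t_1Y\cap\cdots\cap t_nY}\mid t_1,\ldots,t_n\in T\,\}&&(n\ge1).
\end{align*}
Thus $\cP_n$ is a set of maps from subsets of $Y$ into $Y$. For a map $\varphi=t|_U$ with $U\subseteq Y$ and $t\in T$, put
$$
D(\varphi)=\langle\,(v_x,v_{\varphi(x)})\mid x\in U\,\rangle\le H\times V .
$$
This group is the graph of a homomorphism defined on $V_U$, so it determines $\varphi$.

For a prime $p$ let $U^{(p)}=\{x\in U\mid \ell(x)=p\}$, and let $\varphi^{(p)}$ be the restriction of $\varphi$ to $U^{(p)}$. Then $D(\varphi^{(p)})$ is the Sylow $p$-subgroup of $D(\varphi)$. We let $\varphi^{(0)}$ be the empty map.

\begin{lemma}\label{lem-pattern}
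Let $H\le G$ belong to a pattern, and let $n\ge1$.
\begin{enumerate}
\item The point stabilizers of $H\times G$ on $\Theta_n$ are the groups $D(t|_U)$ with $U\in\cU_{n-1}$ and $t\in T$. Those of $H\times H$ are the groups $D(\varphi)$ with $\varphi\in\cP_n$.
\item $H$ has combinatorial depth $2n$ if and only if $\cU_n\subseteq\cU_{n-1}$. It has combinatorial depth $2n+1$ if and only if $\cP_{n+1}\subseteq\cP_n$.
\item If $\ell$ is constant with value $p$, then $d_p=d_c$.
\item Let $p$ be a prime or $0$. If $\varphi^{(p)}\in\cP_1$ for all $\varphi\in\cP_2$, then $d_p\le3$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $g\in G$ has image $t$ in $T$, then $gHg^{-1}=V_{tY}$ and $g^{-1}v_xg=v_{tx}$, because $V$ is abelian and $t$ is its own inverse. Now (1) is a restatement of (\ref{eq: stab}), and (2) follows from (1).

For (3), suppose that $H$ has depth $d$ over $\F_p$. If $d$ is odd, apply (P2) to the $p$-group $H\times H$. If $d$ is even, restrict to the $p$-group $H\times V$, which by (1) contains all the stabilizers, and apply (P2). In both cases $H$ has combinatorial depth $d$.

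For (4), let $k$ be the prime field of characteristic $p$ and let $\Gamma=H\times H$. The module $k\Theta_2$ is a direct sum of modules $k[\Gamma/D(\varphi)]$ with $\varphi\in\cP_2$. By (P1) each of these is a summand of $k[\Gamma/D(\varphi^{(p)})]$, which by hypothesis is a summand of $k\Theta_1$.
\end{proof}

We now define the \textit{basic pattern} for an integer $d\ge3$. Write $d=2r+1$ or $d=2r+2$ with $r\ge1$, and let $T=\F_2^r$. Let $X_0$ be the disjoint union of the two-point $T$-sets $T/M$, where $M$ runs over the hyperplanes of $T$. Let $Y_0\subseteq X_0$ consist of the trivial cosets, so that $Y_0$ is the set of hyperplanes. Next put
$$
Z=\{z\}\sqcup T/T_1,\qquad
T_1=\begin{cases}T&\mbox{if $d$ is odd,}\\ 0&\mbox{if $d$ is even,}\end{cases}
$$
where $z$ is a fixed point. Finally let
$$
X=X_0\sqcup Z,\qquad Y=Y_0\sqcup Z .
$$
For the moment $\ell$ is arbitrary. Note that $Z$ has exactly two orbits.

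A hyperplane $M\in Y_0$ lies in $tY$ if and only if $t\in M$. So if $t_1,\ldots,t_n$ span the subspace $S$ of $T$, then
\begin{equation}\label{eq: US}
Y\cap t_1Y\cap\cdots\cap t_nY=U_S,\qquad\mbox{where } U_S=\{M\in Y_0\mid M\supseteq S\}\sqcup Z .
\end{equation}
We have $U_S=Z$ if and only if $S=T$. The element $t_n$ fixes $z$ and every hyperplane in $U_S$, and it acts on $T/T_1$ by translation.

\begin{lemma}\label{lem-basic}
The basic pattern has the following properties.
\begin{enumerate}
\item If $d=2r+1$, then $\cP_{r+1}=\cP_r$, while $Z\in\cU_r\setminus\cU_{r-1}$.
\item If $d=2r+2$, then $\cU_{r+1}=\cU_r$, while $\id_Z\in\cP_{r+1}\setminus\cP_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{eq: US}), $\cU_n$ consists of the $U_S$ with $\dim S\le n$. This gives both statements about $\cU$. If $d$ is odd, $T$ acts trivially on $Z$, so $\cP_n$ consists of the identity maps of the sets in $\cU_n$. Hence $\cP_{r+1}=\cP_r$. If $d$ is even, $T$ acts faithfully on $Z$. Then $t_n|_{U_S}=\id_Z$ means that $t_n=0$ and that $t_1,\ldots,t_{n-1}$ span $T$. This is possible exactly when $n\ge r+1$.
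\end{proof}

\begin{theorem}\label{th-constant}
Let $d\ge3$. For any choice of $\ell$, the pair belonging to the basic pattern has $d_0=d_c=d$, and hence $d_p=d$ for all $p$.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem-pattern}(2) and \ref{lem-basic} give $d_c=d$. By (A1) it remains to show that $H$ does not have depth $d-1$ over $\C$.

Let $o\in Z$ be the trivial coset in $T/T_1$. Choose a linear character $\psi$ of $H$ such that $\psi(v_x)\ne1$ exactly for $x\in Y_0\cup\{o\}$. Let $\chi$ be the linear character of $V$ with $\chi(v_o)=\psi(v_o)^{-1}$ and $\chi(v_x)=1$ for $x\ne o$. We claim that for every subspace $S$ and every $t\in T$,
\begin{equation}\label{eq: test}
\psi\times\chi\mbox{ is trivial on }D(t|_{U_S})\quad\Longleftrightarrow\quad t|_{U_S}=\id_Z .
\end{equation}
Triviality means that $\psi(v_x)\chi(v_{tx})=1$ for all $x\in U_S$. This holds if $t|_{U_S}=\id_Z$. Conversely, the equation fails for every $x\in Y_0$, so it forces $U_S=Z$. For $x=o$ it forces $to=o$, so that $t\in T_1$ and $t$ acts trivially on $Z$. This proves (\ref{eq: test}).

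Suppose that $d=2r+1$. By (P3), (\ref{eq: test}) and Lemma~\ref{lem-pattern}(1), the character $\psi\times\chi$ of $H\times V$ occurs in $\C\Theta_n$ if and only if $Z\in\cU_{n-1}$. It therefore occurs in $\C\Theta_{r+1}$ but not in $\C\Theta_r$, which excludes depth $2r$.

Suppose that $d=2r+2$. In the same way, the restriction of $\psi\times\chi$ to $H\times H$ occurs in $\C\Theta_n$ if and only if $\id_Z\in\cP_n$. It occurs in $\C\Theta_{r+1}$ but not in $\C\Theta_r$, which excludes depth $2r+1$.
\end{proof}

\begin{example}
\begin{sl}
Let $\ell$ be constant with value $2$, so that $G$ is a $2$-group. For $d=4$ we obtain a subgroup of order $2^4$ in a group of order $2^6$. For $d=6$ we obtain a subgroup of order $2^8$ in a group of order $2^{13}$. Theorem~\ref{th-constant} thus recovers the existence of subgroups of every even ordinary depth greater than two \cite{JBH}. These subgroups have the same depth over all rings.
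\end{sl}
\end{example}

\section{Separating the primes}

A permutation module over a field of characteristic $p$ is a summand of the one induced from a Sylow $p$-subgroup of its stabilizer. We exploit this by keeping $H$ fixed and enlarging $G$. The new conjugates of $H$ will cut an intersection down to one of its Sylow subgroups, or to the trivial group, in a single step. They will create no other new intersections.

Let $(T,X,Y,\ell)$ be a pattern. Let $W$ be a vector space over $\F_2$ with a basis consisting of one vector $w_q$ for each prime $q\in\ell(X)$, and one further vector $w_\infty$. The \textit{enlarged pattern} is given by
\begin{align*}
T^*&=T\oplus W,&X^*&=\{(x,c)\mid x\in X,\ c\in W/\langle w_{\ell(x)}\rangle\},\\
\ell^*(x,c)&=\ell(x),&Y^*&=\{(y,0)\mid y\in Y\},
\end{align*}
with the action $(t,w)(x,c)=(tx,w+c)$. We identify $Y^*$ with $Y$, and write $\cU^*_n$ and $\cP^*_n$ for the sets attached to the enlarged pattern.

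\begin{lemma}\label{lem-enlarge}
We have $\cU^*_0=\{Y\}$, and for $n\ge1$
\begin{align*}
\cU^*_n&=\cU_n\cup\{U^{(q)}\mid U\in\cU_n,\ q\in\ell(X)\}\cup\{\emptyset\},\\
\cP^*_n&=\cP_n\cup\{\varphi^{(q)}\mid \varphi\in\cP_n,\ q\in\ell(X)\}\cup\{\emptyset\}.
\end{align*}
\end{lemma}

\begin{proof}
A point $y\in Y$ lies in $(t,w)Y^*$ if and only if $y\in tY$ and $w\in\langle w_{\ell(y)}\rangle$. In that case $(t,w)$ sends $y$ to $ty$.

Given $(t_1,u_1),\ldots,(t_n,u_n)\in T^*$, put $U=Y\cap t_1Y\cap\cdots\cap t_nY$. The intersection of $Y^*$ with its translates by these $n$ elements is $U$ if all $u_i$ are zero. It is $U^{(q)}$ if the $u_i$ span the line $\langle w_q\rangle$, and it is empty otherwise. On this intersection $(t_n,u_n)$ acts as $t_n$. All three cases occur, as we see by taking $u_1=0$, $w_q$ or $w_\infty$, and the other $u_i$ equal to zero.
\end{proof}

\begin{theorem}\label{th-separate}
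Let $d\ge3$, and let $H\le G$ belong to the enlargement of the basic pattern for $d$.
\begin{enumerate}
\item If $\ell$ is constant with value $p$, then
$$
d_p=d_c=d,\qquad d_0=d_q=3\quad\mbox{for all primes }q\ne p .
$$
\item If $\ell$ takes distinct values on distinct orbits, then
$$
d_c=d,\qquad d_0=d_q=3\quad\mbox{for all primes }q .
$$
\end{enumerate}
In both cases $H$ intersects one of its conjugates trivially.
\end{theorem}

\begin{proof}
We first compute $d_c$. Since $r\ge1$, Lemma~\ref{lem-enlarge} carries the equalities of Lemma~\ref{lem-basic} over to the enlarged pattern. Thus $\cP^*_{r+1}=\cP^*_r$ if $d$ is odd, and $\cU^*_{r+1}=\cU^*_r$ if $d$ is even. So $d_c\le d$.

In case (1), the enlargement adds nothing to $\cU_n$ or $\cP_n$ except the empty set or the empty map. In case (2), everything it adds involves at most one prime, whereas $Z$ involves two. In both cases, therefore, $Z\in\cU^*_r\setminus\cU^*_{r-1}$ if $d$ is odd, and $\id_Z\in\cP^*_{r+1}\setminus\cP^*_r$ if $d$ is even. Hence $d_c=d$. In case (1), Lemma~\ref{lem-pattern}(3) now gives $d_p=d$.

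Since $\emptyset\in\cU^*_1$, the subgroup $H$ intersects a conjugate trivially. Since $d_c\ge3$, conditions (A3) and (A1) show that $d_0$ and all $d_q$ are at least $3$.

It remains to verify the hypothesis of Lemma~\ref{lem-pattern}(4). Let $\varphi\in\cP^*_2$. If $q=0$ or $q\notin\ell(X)$, then $\varphi^{(q)}$ is the empty map, which lies in $\cP^*_1$. This finishes case (1).

In case (2), let $q\in\ell(X)$, and let $O$ be the unique orbit of $X$ on which $\ell$ takes the value $q$. By (\ref{eq: US}), the map $\varphi^{(q)}$ is empty or equals $t|_{Y\cap O}$ for some $t\in T$. In the latter event either $O\subseteq Z$, or $Y\cap O$ is a single hyperplane which contains $t$. Either way $Y\cap O\subseteq Y\cap tY$, so that
$$
\varphi^{(q)}=\bigl(t|_{Y\cap tY}\bigr)^{(q)}\in\cP^*_1
$$
by Lemma~\ref{lem-enlarge}. Hence $d_q\le3$.
\end{proof}

\begin{example}
\begin{sl}
Take $d=5$ in case (1). Then $H$ is elementary abelian of order $p^5$, and $G$ has order $2^4p^{16}$. Two distinct conjugates of $H$ meet in a group of order $p^3$ or $1$. The subgroup $V_Z$, of order $p^2$, is an intersection of three conjugates but not of two. Away from characteristic $p$ the trivial intersection already yields depth three. In characteristic $p$ the subgroup $V_Z$ gives rise to a new vertex, and the depth is five.
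\end{sl}
\end{example}

\section{Normal subgroups and the realization theorem}

It remains to consider the profiles with entries $1$ and $2$. Depth one for group algebras is analyzed in \cite{BK2}, where it is related to automorphisms of $H$ that are inner on suitable subgroups. We need only two simple observations.

Let $H$ be normal in $G$. The stabilizer of $x\in\Theta_1=G$ in $H\times H$ is $\{(h,x^{-1}hx)\mid h\in H\}$, and the stabilizers on $\Theta_0$ are the groups of this form with $x\in H$. So $d_c=1$ if every element of $G$ induces an inner automorphism of $H$, and $d_c=2$ otherwise.

On the other hand, suppose that $x$ acts on $RH$ as conjugation by a unit $u$ of $RH$. Then $u^{-1}x$ centralizes $RH$, and $RHx=RHu^{-1}x$ is isomorphic to $RH$ as a bimodule. If this holds for all $x\in G$, then $d_R=1$.

\begin{prop}\label{prop-normal}
Each of the following profiles occurs:
\begin{enumerate}
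\item all entries equal to $2$;
\item for a given prime $p$, $d_p=d_c=2$ and all other entries equal to $1$;
\item $d_c=2$ and all other entries equal to $1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take $H=A_3$ in $G=S_3$. The left and right actions of $H$ agree on $\C H$ but not on $\C G$. Hence $d_0\ne1$, while $d_c\le2$.

(2) Let $H$ be the group of upper unitriangular $3\times3$ matrices over $\F_{p^2}$, with center $C$. The groups $C$ and $H/C$ are elementary abelian of orders $p^2$ and $p^4$, and the conjugacy class of a noncentral element $h$ is $hC$. Each of the $p^8$ homomorphisms $f\colon H/C\to C$ defines an automorphism $h\mapsto hf(hC)$ which preserves every conjugacy class. Only $p^4$ automorphisms are inner, so one of these, say $\alpha$, is not. Put $G=H\rtimes\langle\alpha\rangle$.

Then $d_c=2$, and $d_p=2$ by (P2) applied to $H\times H$. Let $k$ be an algebraically closed field of characteristic different from $p$. Then $kH$ is a product of matrix algebras, and $\alpha$ fixes its center elementwise. By the Skolem--Noether theorem $\alpha$ is an inner automorphism of $kH$. So $d_k=1$, and Theorem~\ref{th-ring} gives the remaining entries.

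(3) Hertweck \cite[Theorem A]{He} constructed a finite group $H$ with an automorphism $\tau$ which is not inner, but is induced by conjugation with a unit of $\Z H$. For $G=H\rtimes\langle\tau\rangle$ we have $d_c=2$ and $d_{\Z}=1$. Now apply Theorem~\ref{th-ring}.
\end{proof}

We can now determine all depth profiles.

\begin{theorem}\label{th-main}
A family $(e_0,(e_p)_p,e_c)$ of positive integers is the depth profile of a subgroup $H$ of a finite group $G$ if and only if
\begin{enumerate}
\item $e_0\le e_p\le e_c$ for all primes $p$;
\item $e_p=e_0$ for all but finitely many primes $p$;
\item $e_0\le2$ implies $e_c\le2$.
\end{enumerate}
If $e_0\ge3$, one may choose $H$ inside an abelian normal subgroup $V$ of $G$ such that $G/V$ is an elementary abelian $2$-group. If moreover $e_0$ is odd, one may also choose $H$ core-free.
\end{theorem}

\begin{proof}
The conditions are necessary by Corollary~\ref{cor-necessary}. Suppose that they hold, and let $\pi$ be the finite set of primes $p$ with $e_p>e_0$.

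Assume first that $e_0\ge3$. Form the direct product of the following pairs:
\begin{itemize}
\item a pair from Theorem~\ref{th-constant} with $d=e_0$;
\item for each $p\in\pi$, the pair from Theorem~\ref{th-separate}(1) for the prime $p$ with $d=e_p$;
\item a pair from Theorem~\ref{th-separate}(2) with $d=e_c$.
\end{itemize}
We apply Lemma~\ref{lem-product}. The ordinary depth of the product is $\max\{e_0,3\}=e_0$. Its depth at a prime $p$ is $\max\{e_0,e_p,3\}=e_p$ if $p\in\pi$, and is $e_0=e_p$ otherwise. Its combinatorial depth is the largest of $e_0$, the $e_p$ and $e_c$, which is $e_c$. The structure of $G$ is inherited from the factors.

The subgroups in Theorem~\ref{th-separate} are core-free. If $e_0$ is odd, $T$ acts trivially on $Z$. The first pair in the list is then the direct product of the pair belonging to $(T,X_0,Y_0,\ell)$ and the pair $V_Z\le V_Z$, whose depths are all $1$. By Lemma~\ref{lem-product} we may discard $V_Z$. What remains is core-free, because no hyperplane contains $T$.

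If $e_0=2$, all entries are $2$, and Proposition~\ref{prop-normal}(1) applies. If $e_0=e_c=1$, take $H=G$. Finally, if $e_0=1$ and $e_c=2$, take the product of the pair in Proposition~\ref{prop-normal}(3) with the pairs in Proposition~\ref{prop-normal}(2) for $p\in\pi$.
\end{proof}

Together with Theorem~\ref{th-ring}, this describes all the functions $R\mapsto d_R$ that come from subgroups. We single out two cases which contrast with the behavior of depth two.

\begin{cor}
Let $d\ge3$.
\begin{enumerate}
\item For each finite set $\pi$ of primes there is a core-free subgroup of a metabelian group with $d_R=3$ if all primes in $\pi$ are units in $R$, and $d_R=d$ for all other $R$.
\item There is a subgroup of a metabelian group which intersects a conjugate trivially, has $d_R=3$ for every $R$, and has $d_c=d$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), apply Theorem~\ref{th-main} with $e_c=d$, with $e_p=d$ for $p\in\pi$, and with all other entries equal to $3$. For (2), use Theorem~\ref{th-separate}(2). In both cases Theorem~\ref{th-ring} gives $d_R$.
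\end{proof}

The parity assumption in the last sentence of Theorem~\ref{th-main} cannot simply be dropped. Suppose that $H$ is core-free with $d_c=2n$. Then $H$ is not normal, so $n\ge2$. By (\ref{eq: stab}), $H$ intersects some $n-1$ of its conjugates trivially. Hence $H\times H$ has a regular orbit on $\Theta_{n-1}$, and $d_0\le2n-1$; compare \cite[Theorem 6.9]{BKK}. So the ordinary and combinatorial depths of a core-free subgroup can be equal only when they are odd.

We leave open which profiles with even ordinary depth occur for core-free subgroups. We also do not know whether the least number of conjugates of a core-free subgroup having trivial intersection is bounded in terms of $d_{\Z}$.

\end{document}
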